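\documentclass[fleqn]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lat}{\mathrm{lat}}
\newcommand{\D}{\hat{\mathbf D}}
\begin{document}

\title{Atomic vibrations in disordered diamond lattices: Exact limits to the mimicry of amorphous silicon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vibrational spectral densities of diamond lattices are studied analytically, for force-constant and positional disorder of any strength and with any spatial correlations. A necessary and sufficient condition is found for a lattice of springs to reproduce the first moment of the spectral density of an isotropic solid of the same density. If the two disorders are independent, the mean spring length in that solid must be at least $2/\sqrt3$ times the crystalline bond length. At the bond length of amorphous silicon, every such lattice is in error by at least 7\%. For a solid with nearest-neighbour springs, correlating the two disorders gives a match only at force-constant contrasts above 75. Orientational averaging does not conceal a lattice that retains a Bragg peak. A lower bound is also obtained on the fraction of bonds that must be rewired to make the network isotropic.
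\end{abstract}

\section{Introduction}

Translational symmetry reduces the vibrations of a crystal to independent plane waves \cite{Maradudin}. In an amorphous solid, a plane wave is instead spread over many eigenmodes, and the spread is described by the \emph{spectral density}. It is often modelled by a crystal with random springs (\emph{force-constant disorder}) or displaced atoms (\emph{positional disorder}), but with the bond network left intact (no \emph{topological disorder}). Such models show a boson peak \cite{Schirmacher,TLNE}, and can mimic the main vibrational features of a glass \cite{TE}. The effects of different kinds of disorder have also been separated numerically \cite{Nie}.

Christie, Taraskin and Elliott \cite{CTE} tested this approach on amorphous silicon. Their simulated diamond lattices, with uncorrelated disorder of selected strengths, did not fully reproduce the spectral densities of a realistic model, and they attributed this to residual anisotropy. It remained possible that stronger disorder, or disorder with suitable correlations, would succeed.

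In this paper, we treat all strengths and correlations at once, and find exactly when the anisotropy of the first moment can be removed (Theorem~\ref{th:main}). We then consider orientationally-averaged spectra, and the amount of topological disorder that isotropy requires. The closest rigorous results known to us are geometrical. At fixed volume, the ideal diamond net minimises the sum of squared bond lengths \cite{KS} and, among nets with the same two-atom cell topology, the total bond length \cite{AG}. The graph distance of a periodic net is also necessarily anisotropic \cite{Fritz}. We use the same kind of constraint with a different norm, one that can be read from the spectral density and that gives the exact threshold for isotropy.

\section{Force-constant and positional disorder}

We consider infinite, statistically homogeneous, harmonic solids with unit masses. A finite periodic model is included by repeating it and averaging over the choice of origin. Atoms lie at $\vc r_i$, with $\vc r_{ij}=\vc r_j-\vc r_i$, and $\av{\ldots}$ is the average over configurations and atoms. The dynamical matrix $\D$ is real, symmetric, bounded and non-negative, and its $3\times3$ blocks obey $\sum_jD_{ij}=0$. It acts on \emph{Bloch fields} $\vc V_j=\vc v_je^{i\vc k\cdot\vc r_j}$, where $\vc v_j$ is statistically homogeneous, with the scalar product $\av{V|W}=\av{\vc V_j^*\cdot\vc W_j}$. The plane wave $|\vc k,\vc e\rangle$ has $\vc v_j=\vc e$, a unit vector. With $\epsilon=\omega^2$, the spectral density is
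\[
A_{\vc k\vc e}(\epsilon)=\av{\vc k,\vc e|\delta(\epsilon-\D)|\vc k,\vc e}.
\]

Put $\kappa_{ij}=-\tr D_{ij}$, which for a central spring is the spring constant. The first moment, summed over three orthogonal polarisations, is
\begin{equation}
m(\vc k)=\sum_{\vc e}\int\epsilon A_{\vc k\vc e}\,d\epsilon
=\Big\langle\sum_{j\ne i}\kappa_{ij}(1-e^{i\vc k\cdot\vc r_{ij}})\Big\rangle
=\int(1-\cos\vc k\cdot\vc b)\,d\nu(\vc b).
\label{eq:m}
\end{equation}
Here $\nu$ is the distribution of the vectors $\vc b=\vc r_{ij}$, weighted by $\kappa_{ij}$ and counted per atom. It is even in $\vc b$, and any weight at $\vc b=0$ is discarded. Sum rules of this kind are classical \cite{FL,deGennes}. The total weight $M=\int d\nu$ is the limit of the mean of $m$ over large balls in $\vc k$-space, so $m$ determines $\nu$ by Fourier inversion. Likewise, the orientational average $\bar m(k)$ determines the weighted distribution of lengths $|\vc b|$. Two models with different first moments have different spectral densities.

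The \emph{target} is an isotropic solid of number density $\rho$. Its measure $\nu$ is rotationally invariant, with bounded support and $M>0$, but it may take either sign. Its mean spring length is $\bar\ell=M^{-1}\int|\vc b|\,d\nu$. The diamond crystal of the same density has sites $\vc r_i^0$, lattice constant $a=(8/\rho)^{1/3}$ and bond length $r_1=\sqrt3a/4$. A \emph{shell} is a set of pairs of sites related by the space group.

A \emph{disordered lattice} has one atom for each site. The joint distribution of the vectors $\vc r_{ij}$ and the force constants is invariant under lattice translations, and $\av{|\vc r_{ij}|^2}$ is finite for each shell. The mean separation of two atoms related by a translation $\vc t$ is then linear in $\vc t$, say $F\vc t$. Equality of densities means that $|\det F|=1$. Nothing else is assumed about the positions, and atoms may wander arbitrarily far from their sites. Since the target is isotropic, we can use the polar decomposition to orient the lattice so that $F$ is symmetric and positive. The arithmetic--geometric mean inequality then gives $\tr F\ge3$.

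In this section, the atoms of the lattice are joined by springs, i.e.\ the blocks $-D_{ij}$ are symmetric and non-negative. The springs occupy finitely many shells $s$, which are arbitrary. Let $\tilde\kappa_{ij}$ be the mean of $\kappa_{ij}$ conditional on all the positions. The lattice has \emph{contrast} at most $\Gamma$ if there are constants $\kappa_s>0$ such that
\begin{equation}
\kappa_s\le\tilde\kappa_{ij}\le\Gamma\kappa_s\qquad\text{throughout each occupied shell }s.
\label{eq:contrast}
\end{equation}
Force-constant disorder that is independent of the positions, with one mean value per shell, has $\Gamma=1$ however broad it is. This covers all the lattices of Ref.~\cite{CTE}. Larger values of $\Gamma$ allow the springs to be tuned to the local geometry.

We write $\|\vc b\|_1=|b_x|+|b_y|+|b_z|$, and $\av{\ldots}_s$ for an average over the pairs of shell $s$. The quantities $\|\vc r^0_{ij}\|_1$ and $|\vc r^0_{ij}|$ are constant on a shell, and are denoted by $\lambda_s$ and $r_s$. Every vector between sites is either $a/4$ times three odd integers, or $a/2$ times three integers with an even sum. Hence $\lambda_s\ge3a/4$ and $r_s\ge r_1$.

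\begin{lemma}\label{le:shell}
For every disordered lattice and every shell,
\[
\av{\|\vc r_{ij}\|_1}_s\ge\lambda_s,\qquad
\av{|\vc r_{ij}|}_s\ge r_s,\qquad
\av{|\vc r_{ij}-\vc r_{ij}^0|^2}_s\le\av{|\vc r_{ij}|^2}_s-r_s^2 .
\]
\end{lemma}

\begin{proof}
By translational invariance, the configurational mean of $\vc r_{ij}$ is $F\vc r^0_{ij}+\vc c_j-\vc c_i$, where $\vc c_i$ depends only on the sublattice of $i$. Let $\vc w(\vc b)$ be either $\vc b$ or the vector of the signs of its components, with $\operatorname{sgn}0=0$. Both maps commute with the cubic group.

The partners $j$ of a site $i$ in one shell lie on one sublattice, and are permuted by the site group $T_d$. This group acts irreducibly on vectors. Thus $\sum_j\vc w(\vc r^0_{ij})=0$, and $\sum_j\vc w(\vc r^0_{ij})\otimes\vc r^0_{ij}$ is a multiple of the unit matrix. It follows that
\[
\av{\vc w(\vc r^0_{ij})\cdot\vc r_{ij}}_s=\tfrac13(\tr F)\,\av{\vc w(\vc r^0_{ij})\cdot\vc r^0_{ij}}_s\ge\av{\vc w(\vc r^0_{ij})\cdot\vc r^0_{ij}}_s .
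\]
The sign vector gives the first inequality. The choice $\vc w=\vc b$ gives $\av{\vc r_{ij}^0\cdot\vc r_{ij}}_s\ge r_s^2$, which implies the other two.
\end{proof}

The error $\zeta$ of a lattice is the smallest number such that $|m_\lat(\vc k)-m(\vc k)|\le\zeta m(\vc k)$ for all $\vc k$. The error $\bar\zeta$ is defined in the same way from the orientational averages. We write $f_\pm=\max(\pm f,0)$.

\begin{theorem}\label{th:main}
Let $1\le\Gamma<\infty$ and $f(\vc b)=\|\vc b\|_1-3a/4$. A disordered lattice of contrast at most $\Gamma$ with $\zeta=0$ exists if, and only if,
\begin{equation}
\nu\ge0\qquad\text{and}\qquad\Gamma\int f_+\,d\nu\ \ge\ \int f_-\,d\nu .
\label{eq:iff}
\end{equation}
If this condition fails, $\zeta$ has a positive lower bound common to all such lattices. The same statements hold for $\bar\zeta$, with $f(\vc b)=|\vc b|-r_1$.
\end{theorem}

\begin{proof}
\emph{Necessity.} Any lattice of springs has $\nu_\lat\ge0$. Lemma~\ref{le:shell} gives $\av{f(\vc r_{ij})}_s\ge0$ for either choice of $f$. If each atom has $z_s$ partners in shell $s$, then Eq.~(\ref{eq:contrast}) gives
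\[
\int(\Gamma f_+-f_-)\,d\nu_\lat\ \ge\ \sum_sz_s\av{\tilde\kappa_{ij}(\Gamma f_+-f_-)}_s\ \ge\ \Gamma\sum_sz_s\kappa_s\av f_s\ \ge\ 0 .
\]
The first step allows for discarded springs of zero length, for which $f<0$. If $\zeta=0$, then $\nu_\lat=\nu$ and Eq.~(\ref{eq:iff}) follows.

Now suppose only that $\zeta\to0$ along a sequence of lattices. Then $M_\lat\to M$, so the Fourier transforms of the measures $\nu_\lat$ converge pointwise to that of $\nu$. By L\'evy's continuity theorem, $\nu\ge0$ and $\nu_\lat\to\nu$ weakly. Letting $\vc k\to0$ in $m_\lat\le(1+\zeta)m$ shows that $\int|\vc b|^2d\nu_\lat$ stays bounded. The integrals of $f_\pm$ therefore converge, and Eq.~(\ref{eq:iff}) again holds. For $\bar\zeta$, the same argument is applied to the orientational averages of the measures.

\emph{Sufficiency.} Let $h=\Gamma$ where $f>0$, and $h=1$ elsewhere. Define the probability measure $d\mu=h\,d\nu/Z$, where $Z=\int h\,d\nu$. It has cubic symmetry, and Eq.~(\ref{eq:iff}) states that $L=\int\|\vc b\|_1d\mu\ge3a/4$.

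Let $\vc s_1,\dots,\vc s_4$ be the vectors $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$. Draw a vector from $\mu$, conditioned to lie in the octant of $\vc s_\alpha$. Its mean is $L\vc s_\alpha/3$. Reverse it with probability $(1-3a/4L)/2$, and call the result $\boldsymbol\xi_\alpha$. Then $\boldsymbol\xi_\alpha$ has mean $a\vc s_\alpha/4$, and the equal mixture of the eight vectors $\pm\boldsymbol\xi_\alpha$ has distribution $\mu$.

The diamond sites can be written uniquely as $(a/4)\sum_\alpha n_\alpha\vc s_\alpha$, with integers $n_\alpha$ whose sum is 0 or 1. Two sites are bonded when their labels differ by one in a single $n_\alpha$. Take four independent two-sided random walks $\vc S_\alpha(n)$, with independent steps distributed as $\boldsymbol\xi_\alpha$, and place the atoms at
\begin{equation}
\vc r(n_1,n_2,n_3,n_4)=\sum_{\alpha=1}^4\vc S_\alpha(n_\alpha).
\label{eq:walks}
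\end{equation}
Every bond vector of type $\alpha$ is one step of $\vc S_\alpha$. The bond vectors are thus statistically homogeneous, with their crystalline means. Hence $F=1$, and the law of large numbers gives each realisation the density $\rho$.

Give a bond with vector $\vc b$ a central spring of constant $Z/4h(\vc b)$. The contrast is at most $\Gamma$, and $d\nu_\lat=4(Z/4h)\,d\mu=d\nu$, as required. For $\bar\zeta$, use the second choice of $f$, and take $\boldsymbol\xi_\alpha=\pm\ell\,\vc s_\alpha/\sqrt3$. Here $\ell$ is distributed as $|\vc b|$ under $\mu$, and the minus sign has probability $(1-r_1/\int|\vc b|\,d\mu)/2$.
\end{proof}

The reweighting by $h$ is the one that appears in the dual description of expectiles \cite{Bellini}, and the four integer labels are a standard description of diamond \cite{Eppstein}.

The condition can be written in terms of the lengths $\ell=|\vc b|$ alone. We have $\|\vc b\|_1=\sqrt3\,\ell\cos\theta$, where $\theta$ is the angle to the nearest of the eight $\langle111\rangle$ directions. The orientational average of $\|\vc b\|_1$ is $3\ell/2$. Each of the eight directions contributes at most $\sqrt3(\ell-r_1)_+^2/4\ell$ to the orientational average of $f_+$. Equation~(\ref{eq:iff}) therefore requires
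\begin{equation}
\frac{\sqrt3}{2}\,\bar\ell+\frac{2(\Gamma-1)}{M}\int\frac{(\ell-r_1)_+^2}{\ell}\,d\nu\ \ge\ r_1 .
\label{eq:lengths}
\end{equation}
For $\nu\ge0$, this is also sufficient if $\Gamma=1$. It is sufficient for every $\Gamma$ if no length exceeds $\sqrt{3/2}\,r_1$, since the eight caps on which $f>0$ are then disjoint.

With independent disorders, the first moment can thus be matched precisely when $\nu\ge0$ and
\begin{equation}
\bar\ell\ \ge\ \frac a2=\frac{2}{\sqrt3}\,r_1 .
\label{eq:threshold}
\end{equation}
In other words, the target must be about 54\% denser than a diamond crystal of bond length $\bar\ell$. Below the threshold, the error can be bounded explicitly.

\begin{proposition}\label{pr:error}
Let $\Gamma=1$, and let $\lambda\ge3a/4$ be the mean of $\lambda_s$ with weights $z_s\kappa_s$. For a target with $\nu$ of either sign,
\begin{equation}
\zeta\ \ge\ \frac{2\lambda-3\bar\ell}{2\lambda+3\bar\ell}\ \ge\ \frac{a-2\bar\ell}{a+2\bar\ell}.
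\label{eq:error}
\end{equation}
\end{proposition}

\begin{proof}
Since $\int_0^\infty k^{-2}(1-\cos kx)\,dk=\pi|x|/2$, Eq.~(\ref{eq:m}) gives the sum rule
\[
\frac2\pi\sum_{\vc n=\hat{\vc x},\hat{\vc y},\hat{\vc z}}\int_0^\infty\frac{m(k\vc n)}{k^2}\,dk=\int\|\vc b\|_1\,d\nu .
\]
For the target this equals $3M\bar\ell/2$, which is non-negative because $m\ge0$. For the lattice it is at least $\lambda M_\lat$, by Lemma~\ref{le:shell}. The definition of $\zeta$ gives $M_\lat\ge(1-\zeta)M$, and so $(1-\zeta)\lambda\le(1+\zeta)3\bar\ell/2$.
\end{proof}

Amorphous silicon is far below the threshold. Its mean bond length is about 2.35\,\AA, with a spread of less than 3\% \cite{Laaziri}. Its density is 1.8\% below that of the crystal \cite{Custer}, so that $r_1\simeq2.37$\,\AA\ and $a/2\simeq2.73$\,\AA. The model used in Ref.~\cite{CTE} has $a/2\simeq2.70$\,\AA\ \cite{CTE2}. We consider three force fields on an isotropic network whose mean first- and second-neighbour distances do not exceed $r_1$ and $r_2=a/\sqrt2$.

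(i) With equal nearest-neighbour springs, $\bar\ell\le r_1$. Every lattice with $\Gamma=1$ then has $\zeta\ge7-4\sqrt3>7\%$. For the ratio $\kappa_1/\kappa_2=8$ of Ref.~\cite{CTE}, $\lambda=9a/11$ and $\zeta>11\%$. If the standard deviation of the bond length is at most $0.03r_1$, the integral in Eq.~(\ref{eq:lengths}) is at most $0.0009Mr_1$, so a match requires $\Gamma>75$.

(ii) Suppose that both the target and the lattice have first- and second-neighbour springs in the ratio $8:1$, so that the force field is the same. Then $\bar\ell\le(8r_1+3r_2)/11$, and $\zeta>3.5\%$ for $\Gamma=1$.

(iii) Suppose that the target also has unstressed bond-bending terms $\frac12\kappa_\theta(\delta\cos\theta)^2$, in place of second-neighbour springs. Consider bonds from atom $i$ to atoms $j$ and $l$, with lengths $\ell_j,\ell_l$ and directions $\vc n_j,\vc n_l$. The gradient of $c=\cos\theta$ with respect to $\vc r_j$ is $(\vc n_l-c\,\vc n_j)/\ell_j$. Hence $\kappa_{jl}=\kappa_\theta c(1-c^2)/\ell_j\ell_l$, which is negative for obtuse angles. The condition $\nu\ge0$ then fails, and no contrast gives a match, even after orientational averaging.

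\section{Orientational averaging}

The spectra compared in Ref.~\cite{CTE} were orientationally averaged. By Theorem~\ref{th:main}, averaging lowers the threshold (\ref{eq:threshold}) to $\bar\ell\ge r_1$, so the first moment need not reveal the lattice. We now show that the low-energy part of the spectrum does.

From here on, the forces in the lattice need not be springs. We require only a constant $\kappa_*$ such that, for scalar Bloch fields $g_j$,
\begin{equation}
\sum_{\vc e}\av{g\vc e|\D|g\vc e}\le2\kappa_*\av{|g_j-g_i|^2}_1 ,
\label{eq:kstar}
\end{equation}
where the last average is over nearest-neighbour bonds. Bounded springs on finitely many shells satisfy this, as is seen by writing each difference $g_j-g_i$ as a sum along bonds. For nearest-neighbour springs, $\kappa_*$ is the largest spring constant. Bending terms add at most $(64/9)\kappa_\theta/\ell_{\min}^2$, where $\ell_{\min}$ is the shortest bond length. This is because each bond lies in six angles, and $(1-c^2)(1+|c|)\le32/27$.

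Let $\bar A_k(\epsilon)$ be the orientational average of the longitudinal, or of the transverse, spectral density. We put $\chi(k)=\int\bar A_k(\epsilon)\,d\epsilon/\epsilon$. In the longitudinal case, $k^2\chi(k)$ is proportional to the classical one-phonon diffuse intensity.

\begin{theorem}\label{th:powder}
(a) Let the displacements $\vc u_j=\vc r_j-\vc r_j^0$ of a lattice be statistically homogeneous. Suppose that $B=|\av{e^{i\vc G\cdot\vc r_j}}|>0$ for a reciprocal-lattice vector $\vc G\ne0$. Then, for all small $\epsilon$,
\begin{equation}
\int_0^\epsilon\bar A_G(\epsilon')\,d\epsilon'\ \ge\ \frac{3B^4}{512\,\kappa_*r_1^2G^2}\,\epsilon ,
\label{eq:tail}
\end{equation}
and hence $\chi(G)=\infty$.

(b) Let an amorphous solid have a minimum interatomic distance, an atom in every ball of radius $R/4$, and a bounded structure factor $S$ (apart from the forward peak). Suppose that it is uniformly stable, in the sense that
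\[
\av{V|\D|V}\ge c_0\av{E_i},\qquad E_i=\sum_{j:|\vc r_{ij}|\le R}|\vc V_j-\vc V_i|^2,
\]
for some $c_0>0$ and all Bloch fields. Then $\chi(k)$ is finite for every $k>0$.
\end{theorem}

\begin{proof}
(a) For $\vc k=\vc G+\vc q$, take the trial field $\vc W_j=\vc e\,e^{i\vc q\cdot\vc r_j^0}$. It is a normalised Bloch field of wavevector $\vc k$. Equation~(\ref{eq:kstar}) gives $\av{W|\D|W}\le Cq^2$, with $C=2\kappa_*r_1^2/3$. The overlap $\av{W|\vc k,\vc e}=\av{e^{i\vc G\cdot\vc r_j^0+i\vc k\cdot\vc u_j}}$ is continuous in $\vc k$, so its modulus is at least $3B/4$ for small $q$.

Let $P$ project onto the energies up to $\epsilon$. Then
\[
\tfrac34B\le\|P|\vc k,\vc e\rangle\|+\|(1-P)W\|\le\|P|\vc k,\vc e\rangle\|+(Cq^2/\epsilon)^{1/2}.
\]
The weight of $A_{\vc k\vc e}$ up to $\epsilon$ is therefore at least $B^2/4$ whenever $q^2\le q_0^2=B^2\epsilon/16C$. Such wavevectors cover a fraction $q_0^2/4G^2$ of the sphere $k=G$, which gives Eq.~(\ref{eq:tail}). An integration by parts shows that $\chi(G)$ diverges.

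(b) Let $V_j=\vc e\cdot\vc V_j$. Choose a smooth radial function $w$ of unit integral, positive for $|\vc x|<R/2$ and zero elsewhere. Interpolate the field by
\[
\tilde V(\vc x)=\sum_j\pi_j(\vc x)V_j,\qquad\pi_j(\vc x)=\frac{w(\vc x-\vc r_j)}{\sum_lw(\vc x-\vc r_l)} .
\]
The denominator is bounded below, and the number of non-zero terms is bounded. Since $\sum_j\pi_j=1$, both $|\tilde V(\vc x)-V_i|^2$ and $|\nabla\tilde V(\vc x)|^2$ are at most a constant times $E_i$ when $|\vc x-\vc r_i|\le R/2$.

Replacing $V_i$ by $\int w(\vc x-\vc r_i)\tilde V(\vc x)\,d^3x$ now gives
\[
\av{\vc k,\vc e|V}=\rho^{-1}\av{n^*\tilde V}_{\rm vol}+O(\av{E_i}^{1/2}),\qquad
n(\vc x)=\sum_ie^{i\vc k\cdot\vc r_i}w(\vc x-\vc r_i),
\]
where $\av{\ldots}_{\rm vol}$ is a volume average. The power spectrum of $n$ at wavevector $\vc p$ is $|\hat w(\vc p)|^2[\rho^2\delta(\vc p-\vc k)+\rho S(\vc p-\vc k)/(2\pi)^3]$. The Cauchy--Schwarz inequality in Fourier space yields
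\[
|\av{n^*\tilde V}_{\rm vol}|^2\le\av{|\nabla\tilde V|^2}_{\rm vol}
\left[\frac{\rho^2}{k^2}+\rho\sup S\int\frac{|\hat w(\vc p)|^2}{p^2}\frac{d^3p}{(2\pi)^3}\right].
\]
The integral converges in three dimensions, and the prefactor is at most a constant times $\av{E_i}$. Hence $|\av{\vc k,\vc e|V}|^2\le C_k\av{V|\D|V}$, with $C_k$ independent of the directions of $\vc k$ and $\vc e$. Taking $V=(\D+\gamma)^{-1}|\vc k,\vc e\rangle$ and letting $\gamma\downarrow0$ gives $\chi(k)\le C_k$.
\end{proof}

For an ordered crystal, the divergence in (a) is the known singularity of thermal diffuse scattering from a powder \cite{Warren}. The trial-field argument, similar in spirit to that of Mermin \cite{Mermin}, shows that it survives disorder of any strength as long as a Bragg peak remains.

Gaussian displacements of standard deviation $\sigma$ per component have $B=e^{-\sigma^2G^2/2}>0$ at the 220 reflection. Thus no choice of the disorder strengths, spring ratio or density in Ref.~\cite{CTE} reproduces the averaged spectral densities of a solid with finite $\chi$. Uniform stability is an idealisation, and is used only to establish that $\chi$ is finite. The discrepancy (\ref{eq:tail}) is very small at large $\sigma$, and the argument does not apply to displacements that extinguish every Bragg peak \cite{Klatt}.

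\section{Topological disorder}

A lattice might instead be given realistic bond lengths from the outset, together with a realistic force field. This forces it to remain close to the crystal. Let $\eta=\av{|\vc r_{ij}|^2}_1/r_1^2-1$.

\begin{proposition}\label{pr:soft}
For any disordered lattice satisfying Eq.~(\ref{eq:kstar}), at least one of the twelve vectors $\vc G$ of type $(4\pi/a)(1,1,0)$ has $m_\lat(\vc G)\le4\pi^2\kappa_*\eta$.
\end{proposition}

\begin{proof}
For these vectors, $e^{i\vc G\cdot\vc r_{ij}^0}=1$. Equation~(\ref{eq:kstar}), with $g_j=e^{i\vc G\cdot\vc r_j}$, gives
\[
m_\lat(\vc G)\le2\kappa_*\av{[\vc G\cdot(\vc r_{ij}-\vc r_{ij}^0)]^2}_1 .
\]
By Lemma~\ref{le:shell}, the mean of the right-hand side over the twelve vectors is at most $\frac23\kappa_*G^2r_1^2\eta$. Finally, $G^2r_1^2=6\pi^2$.
\end{proof}

An isotropic target has no such soft direction. Equation~(\ref{eq:m}) gives $m(\vc G)\ge M-\int d|\nu|/G\ell$, which exceeds $0.85M$ if $\nu\ge0$ and all lengths are at least $0.9r_1$. For example, take $\eta\le0.02$, and let $\kappa_*=M/2$, twice the value for equal nearest-neighbour springs. The mean energy at $\vc G$ is then less than half of that in the target, whatever the correlations of the disorder.

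The connectivity must therefore change, and Lemma~\ref{le:shell} shows by how much. Suppose that a fraction $p$ of the diamond bonds is deleted, and an equal number of new bonds is formed. The atoms may move in any way that preserves homogeneity and density. Let $d$ be the mean final distance between the two atoms of a deleted bond.

\begin{proposition}\label{pr:rewire}
If the bond vectors of the final network are isotropic, with mean length $\ell_b$ and minimum length $\ell_{\min}$, then
\begin{equation}
p\left(d-\frac{\ell_{\min}}{\sqrt3}\right)\ \ge\ r_1-\frac{\sqrt3}{2}\,\ell_b .
\end{equation}
\end{proposition}

\begin{proof}
Over the original bonds, the mean of $\|\vc r_{ij}\|_1$ is at least $\sqrt3\,r_1$, by Lemma~\ref{le:shell}. Over the final bonds it is $3\ell_b/2$. We pass from the second set to the first by removing the new bonds and restoring the deleted ones. Since $|\vc b|\le\|\vc b\|_1\le\sqrt3|\vc b|$, this gives $\sqrt3\,r_1\le3\ell_b/2-p\ell_{\min}+\sqrt3\,pd$.
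\end{proof}

For $\ell_b\le r_1$, $\ell_{\min}\ge0.9r_1$ and $d\le2r_1$, more than 9\% of the bonds must be replaced. One bond transposition of the Wooten--Winer--Weaire procedure \cite{WWW} replaces two bonds, and there are two bonds per atom. Under these conditions, more than 0.09 transpositions per atom are needed.

In Ref.~\cite{CTE}, similar short-range order was inferred from the resemblance between plots of the dynamical matrices of the amorphous model and of a lattice with $\sigma=0.6r_1$. If $\sigma$ is the standard deviation, that lattice has $\eta=6\sigma^2/r_1^2=2.16$, and so a root-mean-square bond length of about $1.8r_1$. The plots are evidently insensitive to large differences in short-range order.

\section{Conclusion}

Equation~(\ref{eq:iff}) decides exactly when a diamond lattice of springs, with arbitrary positional disorder and a given force-constant contrast, can reproduce the first moment of the spectral density of an isotropic solid. At the density and bond length of amorphous silicon, no lattice with independent force-constant and positional disorders can do so. The incomplete mimicry found in Ref.~\cite{CTE} therefore cannot be cured by stronger or spatially correlated disorder of these two kinds. For general force fields, the lattice remains detectable if it has either a Bragg peak or near-crystalline bond lengths.

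The numerical bounds above refer to the stated idealised targets, and not to a computation on a particular atomic model. Above the threshold, the construction (\ref{eq:walks}) matches only the first moment, and whether all the moments can be matched there is left open.

\end{document}
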